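\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{The exact range of growth in which super-linear BSDEs\\ with unbounded terminal values are well posed without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study backward stochastic differential equations (BSDEs) whose generator has Lipschitz constant of order $L(r)$ on the ball $|z|\le r$, and hence grows like $|z|L(|z|)$. For regular sub-linear $L$, we determine when the Orlicz class in which unbounded solutions exist is also a class of uniqueness, comparison and stability, with no convexity assumption. This happens if and only if $L$ is bounded or
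\[
\int^\infty \eps(r)\,L(r)^{-4\eps(r)}\,\frac{\mathrm dr}{r}=\infty,\qquad \eps(r):=\frac{rL'(r)}{L(r)}.
\]
The criterion holds for every logarithmic growth $|z|(\ln|z|)^\lambda$ and fails for every power $|z|^\alpha$ with $1<\alpha<2$. The transition occurs at $|z|\exp\big(\frac12\sqrt{\ln|z|\,\ln\ln|z|}\big)$. When the criterion holds, uniqueness and stability are also true for systems. When it fails, both already fail for the scalar generator $zL(|z|)$. We also show that a smooth homogeneous generator of degree $\alpha\in(1,2)$ has uniqueness in its natural class exactly when it does not change sign.

\medskip
\noindent\emph{Keywords:} backward stochastic differential equation, super-linear growth, non-convex generator, comparison theorem, non-uniqueness.

\noindent\emph{MSC:} 60H10.
\end{abstract}

\section{Introduction}

Let $T>0$ and let $n,d\ge1$ be integers. Let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\F,\PP)$, with augmented natural filtration $(\F_t)_{t\in[0,T]}$. All norms are Euclidean. We write $\R_+:=[0,\infty)$ and $\hat y:=y/|y|$, with $\hat 0:=0$. The letters $c$ and $C$ denote positive constants that may change from line to line.

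Given an $\F_T$-measurable terminal value $\xi$ and a progressively measurable generator $g$, we denote by BSDE$(\xi,g)$ the equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\dd s-\int_t^TZ_s\dd B_s,\qquad t\in[0,T].
\end{equation}
A solution is a progressively measurable pair $(Y,Z)$ in $\R^n\times\R^{n\times d}$ satisfying \eqref{bsde}, with $Y$ continuous and $\int_0^T(|Z_t|^2+|g(t,Y_t,Z_t)|)\dd t<\infty$ almost surely. The equation is scalar ($n=1$) unless stated otherwise. Leaving aside the dependence on $y$, we are concerned with generators such that
\begin{equation}\label{loc}
|g(z)-g(z')|\le K\,L(|z|\vee|z'|)\,|z-z'|
\end{equation}
for a nondecreasing function $L$.

For bounded $L$ this is the Lipschitz case of Pardoux and Peng \cite{PP}. The appropriate integrability of $\xi$ is given by the function $x\exp(\mu\sqrt{\ln x})$, and it yields both existence and uniqueness \cite{HT,BHT}.

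At the other end, $L(r)=1+r$ is the quadratic case. Bounded solutions are unique by Kobylanski \cite{Ko}. Briand and Hu \cite{BH1,BH2} constructed unbounded solutions under exponential moments and proved their uniqueness for convex generators. For $L(r)=r^{\alpha-1}$ with $1<\alpha<2$, Fan and Hu \cite{FH} obtained existence under moments $\exp(\mu|\xi|^{2(\alpha-1)/\alpha})$, and uniqueness under an extended convexity condition. Other uniqueness theorems in these two regimes keep some form of convexity \cite{FHT20,WZF,JF,FHT26} or ask for regularity of $\xi$ \cite{BR}.

The logarithmic case $L(r)=(\ln r)^\lambda$ lies in between. Fan, Hu and Tang \cite{FHT} proved existence for every $\lambda\ge0$ under moments $|\xi|\exp(\mu(\ln|\xi|)^{(\lambda+1/2)\vee2\lambda})$. Their uniqueness results require the super-linear part of $g$ in $z$ to be convex or concave. For $\lambda>1/2$ they also require a larger $\mu$ than existence does. Without convexity, Bahlali \cite{Ba} and Bahlali, Essaky and Hassani \cite{BEH} reached $L(r)=\sqrt{\ln r}$, for data in $L^p$ with $p>1$. The survey \cite{Guide} describes this literature.

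It is natural to ask whether convexity is an artefact of the proofs, that is, whether \eqref{loc} alone gives uniqueness in the class where solutions are constructed. We answer this question for all regular growth rates from linear to sub-quadratic. The answer depends on $L$ through the integral test stated in the abstract. It is positive for all the logarithmic rates of \cite{FHT}, with no loss in $\mu$, and well beyond them. It is negative for all the power rates of \cite{FH}. In the negative case the defect cannot be repaired by selecting a solution: the $g$-expectation has no continuous extension from bounded terminal values to the natural class. For homogeneous generators we also find the exact substitute for convexity, which is constancy of sign.

Section 2 explains the strategy and proves three general propositions. Sections 3 and 4 treat the divergent and the convergent case of the test. Section 5 deals with homogeneous generators, and Section 6 gathers the main results in one theorem.

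\section{The general strategy and three basic propositions}

A \emph{gauge} is a $C^1$ function $L:\R_+\to[1,\infty)$ whose index $\eps(r):=rL'(r)/L(r)$ satisfies $0\le\eps\le1-\eta$ for some $\eta>0$ and is nonincreasing on some half-line $[r_0,\infty)$, $r_0>0$. In examples we specify $L(r)$ for large $r$ only. A gauge is fixed from now on.

The maps $r\mapsto rL(r)$ and $r\mapsto r/L(r)$ are increasing bijections of $\R_+$. We define $L_-$ and $L_+$ by
\[
L_-\big(rL(r)\big)=L(r)=L_+\big(r/L(r)\big).
\]
We have $L(r)=O(r^{1-\eta})$ and, for $A\ge1$,
\begin{equation}\label{doub}
L(Ax)\le AL(x),\qquad L_-(Ax)\le AL_-(x),\qquad L_+(Ax)\le A^{1/\eta}L_+(x).
\end{equation}
Moreover, if $x=rL(r)$ with $r\ge r_0$, and $\eps=\eps(r)$, then for every $A>0$,
\begin{equation}\label{pm}
L_+(Ax)\le L_-(x)\big(1\vee AL_-(x)^2\big)^{\eps/(1-\eps)}.
\end{equation}
Indeed, let $r'/L(r')=Ax$ and $\varrho:=L(r')/L(r)$. If $r'\le r$, then $\varrho\le1$. Otherwise $\varrho\le(r'/r)^\eps=(AL(r)^2\varrho)^\eps$.

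A \emph{weight} is a continuous nondecreasing function $F:\R_+\to[1,\infty)$ with $F(x)^2\ge\ln(e+x)$ for large $x$. We attach to it
\[
\psi_F(x,\mu):=xe^{\mu F(x)},\qquad H(x):=F(x)+\ln(e+x),
\]
and two classes of continuous adapted processes:
\begin{itemize}
\item $Y\in\Y_F$ if for each $t\in(0,T]$ there is $\mu>0$ such that $\sup_\tau\E[\psi_F(|Y_\tau|,\mu)]<\infty$, where $\tau$ ranges over the stopping times with values in $[t,T]$;
\item $Y\in\Y_F^\infty$ if $\E[\psi_F(\sup_{t\le T}|Y_t|,\mu)]<\infty$ for every $\mu>0$.
\end{itemize}
Uniqueness will be proved in the large class $\Y_F$ and disproved in the small class $\Y_F^\infty$. The \emph{natural weight} of $L$ is
\[
\Theta(x):=L_-(x)^2+L_-(x)\sqrt{\ln(e+x)}.
\]
It is of order $(\ln x)^{(\lambda+1/2)\vee2\lambda}$ for $L(r)=(\ln r)^\lambda$, and of order $x^{2(\alpha-1)/\alpha}$ for $L(r)=r^{\alpha-1}$. These are the weights of \cite{FHT} and \cite{FH}. Finally, put
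\begin{equation}\label{test}
I(L):=\int_{r_0}^\infty\eps(r)L(r)^{-4\eps(r)}\frac{\mathrm dr}r\quad\text{if $L$ is unbounded},\qquad I(L):=\infty\quad\text{otherwise}.
\end{equation}

The following picture guides the proofs. For fast enough $L$, a solution reaches the level $x$ with probability about $\exp(-L_-(x)^2)$. While $|Y|\le x$, the process $Z$ can be so large that the slope of $g$ is $L_+(x)$. A Girsanov drift of that size compensates for the small probability in a time $L_-(x)^2/L_+(x)^2\approx L^{-4\eps}$. Uniqueness should hold exactly when these times, taken over levels at which $L$ doubles, have an infinite sum.

\subsection{Existence}

We first justify the name of $\Theta$. Throughout, $K\ge1$ is a constant and $f$ is a nonnegative progressively measurable process. Assumptions on $g$ hold $\mathrm d\PP\times\mathrm dt$-a.e.

\begin{itemize}
\item[(EX)] $n=1$, $g$ is continuous in $(y,z)$, and for some nondecreasing $h:\R_+\to\R_+$,
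\[
\hat y\,g(t,y,z)\le f_t+K|y|+K|z|L(|z|),\qquad |g(t,y,z)|\le f_t+h(|y|)+K|z|^2.
\]
\end{itemize}

\begin{pro}\label{p:ex}
There are $c,C,\mu_0>0$, depending only on $(L,K,T)$, with the following property. If (EX) holds and $N_0:=\E[\psi_\Theta(|\xi|+\int_0^Tf_t\dd t,\mu_0)]<\infty$, then BSDE$(\xi,g)$ has a solution such that $\E[\psi_\Theta(|Y_\tau|,c)]\le C(1+N_0)$ for all stopping times $\tau\le T$.
\end{pro}

\begin{proof}
We use the test function theorem \cite[Theorem 2.2]{Guide}. Let $\varphi\ge0$ be $C^{1,2}$ on $[0,T]\times\R_+$, with $\varphi_t\ge0$, $\varphi_x>0$, $\varphi_{xx}>0$ and
\begin{equation}\label{tf}
\varphi_t-K\varphi_x\big(x+\sigma L(\sigma)\big)+\tfrac12\varphi_{xx}\sigma^2\ge0\qquad\text{for all }\sigma\ge0.
\end{equation}
The theorem states that if $\chi:=\varphi(T,|\xi|+\int_0^Tf_t\dd t)$ is integrable, then under (EX) there is a solution with $\varphi(t,|Y_t|)\le\E[\chi|\F_t]$.

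Fix a large $u_0$. For $u\ge u_0-1$ let $J(u):=L_-(e^u)^2+L_-(e^u)\sqrt u$, and define $G$ by
\[
G'=(J-G)/2,\qquad G(u_0-1)=J(u_0-1).
\]
Then $G'(u)=\frac12\int_{u_0-1}^ue^{-(u-v)/2}J'(v)\dd v$ and $G''\ge-G'/2$. Write $L_-=L_-(e^u)$ and $\eps=\eps(r)$, where $rL(r)=e^u$. The derivative of $\ln L_-$ in $u$ is $\eps/(1+\eps)$, which is nonincreasing. Keeping only the contribution of $[u-1,u]$ in the lower bounds, we get for $u\ge u_0$,
\begin{equation}\label{G}
cJ\le G\le J,\qquad c\big(\eps L_-^2+L_-/\sqrt u\big)\le G'\le CG.
\end{equation}

Let $X:=x+e^{u_0}$, $u:=\ln X$ and $\varphi(t,x):=X\exp(\mu(t)G(u))$, with $\mu(t)\ge1$ to be chosen. Put $R:=X/(\mu G')$. Since $G''\ge-G'/2$,
\[
\frac{\varphi_t}{\varphi_x}=\frac{\mu'GX}{1+\mu G'},\qquad
\frac{\varphi_{xx}}{\varphi_x}=\frac1X\Big(\mu G'+\frac{\mu G''}{1+\mu G'}\Big)\ge\frac1{2R}.
\]
The quantity $K\sigma L(\sigma)-\sigma^2/(4R)$ is negative unless $L(\sigma)\le L_*:=L_+(4KR)$. It is therefore at most $K^2RL_*^2$. By \eqref{G}, $R\le CX/(\eps L_-^2)$, so \eqref{pm} gives
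\[
L_*\le L_-(1\vee C/\eps)^{\eps/(1-\eps)}\le CL_-.
\]
(If $\eps=0$, then $L$ is constant beyond $r$ and $L_*\le L_-$.) Thus \eqref{tf} holds as soon as
\[
\mu'G\ge K(1+\mu G')+CL_-^2(1+1/G').
\]
By \eqref{G} the right side is at most $C_1\mu G$, and we take $\mu(t):=e^{C_1t}$. As $G(u)$ is comparable with $\Theta(x)$, we have $\psi_\Theta(x,c)\le\varphi(t,x)\le C+C\psi_\Theta(x,\mu_0)$ for a suitable $\mu_0$. Optional sampling completes the proof.
\end{proof}

\begin{rmk}\label{r:sharp}
Suppose that $L(r)^2/\ln r\to\infty$, as is the case near the transition. Then $\Theta$ cannot be replaced by a weight of smaller order. To see this, let $g(z)=|z|L(|z|)$. For large $k$ choose $r_k$ with $L(r_k)=k$, and set
\[
x_k:=4Tkr_k,\qquad \xi:=\sup_kx_k\one_{B^1_T\ge kT}.
\]
Since $\Theta(x_k)\le Ck^2$ and $\ln x_k=o(k^2)$, the variable $\psi_\Theta(\xi,\mu)$ is integrable for small $\mu$. A solution in any class $\Y_F$ would be a supermartingale on $(0,T]$, hence nonnegative. As $g(z)\ge k(z_1-r_k)$, the process $Y_t-kr_kt$ would be a supermartingale under the measure giving $B^1$ the drift $k$. This yields $Y_0\ge x_k/2-Tkr_k\to\infty$, which is impossible.
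\end{rmk}

\subsection{Uniqueness}

Here $n\ge1$ is arbitrary and $F$ is a weight. We use two assumptions.

\begin{itemize}
\item[(UN1)] $\psi_F(\int_0^Tf_t\dd t,\mu)$ is integrable for some $\mu>0$, and
\[
\hat y\cdot g(t,y,z)\le f_t+K|y|\ln(e+|y|)+K|z|L(|z|).
\]
\item[(UN2)] For all $r\ge1$, all $|y|,|y'|\le r$ and all $z,z'$,
\[
\widehat{y-y'}\cdot\big(g(t,y,z)-g(t,y',z')\big)\le M(r)|y-y'|+KL(r\vee|z|\vee|z'|)|z-z'|+\delta(r).
\]
Here $M$ is nondecreasing with $0\le M\le KF$, and $\delta\ge0$ satisfies $\delta(r)e^{c_0M(r)}\to0$ as $r\to\infty$ for some $c_0>0$. When $n\ge2$ we take $M=KF$.
\end{itemize}

Condition \eqref{loc} corresponds to $\delta=0$. The error term $\delta$, an idea taken from \cite{BEH}, admits generators that are not locally Lipschitz. Define
\[
\Gamma(x):=F(x)^2/H(x),\qquad \Lambda(x):=L_+\big(xH(x)/F(x)\big).
\]
Then $1/2\le\Gamma(x)\le F(x)$ for large $x$. The following condition links $F$ to $L$.

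\begin{itemize}
\item[(T)] There is $a>0$ such that, with $x_1$ as large as we please, one can find $m\ge1$ and $x_1<\dots<x_m$ with $\Gamma(x_{k+1})\ge2\Gamma(x_k)$ and $\sum_{k=1}^m\Gamma(x_k)/\Lambda(x_k)^2\ge a$.
\end{itemize}

\begin{pro}\label{p:un}
Assume (T), and let $g$ satisfy (UN1) and (UN2).
\begin{itemize}
\item[(i)] BSDE$(\xi,g)$ has at most one solution with $Y\in\Y_F$.
\item[(ii)] Let $n=1$ and let $g'$ satisfy (UN1). Let $(Y,Z)$ and $(Y',Z')$ solve BSDE$(\xi,g)$ and BSDE$(\xi',g')$, with $Y,Y'\in\Y_F$. If $\xi\le\xi'$ and $g(t,Y'_t,Z'_t)\le g'(t,Y'_t,Z'_t)$, then $Y\le Y'$.
\item[(iii)] Let $(Y^j,Z^j)$ solve BSDE$(\xi^j,g)$ for $1\le j\le\infty$, and suppose that $\sup_{j,\tau}\E[\psi_F(|Y^j_\tau|,\mu)]<\infty$ for some $\mu>0$. If $\xi^j\to\xi^\infty$ in probability, then $Y^j_t\to Y^\infty_t$ in probability for each $t\in[0,T]$.
\end{itemize}
\end{pro}

The proof raises the truncation level along a sequence of time steps, as in T\"acklind's uniqueness theorem for the heat equation \cite{Ta}. The main point is to control $Z$ on each step at the right scale.

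\begin{proof}
Take two solutions and put $U:=Y-Y'$ and $V:=Z-Z'$. Let $W:=U^+$ if $n=1$, in the setting of (ii) but with arbitrary terminal values. Let $W:=|U|$ if $n\ge2$, with $g'=g$. We may use the same $f$ and $K$ for both generators. Suppose that $t_*\in[0,T)$, $\mu\in(0,1\wedge c_0]$ and $N<\infty$ are such that
\[
\E[\psi_F(|Y_\tau|,\mu)],\quad \E[\psi_F(|Y'_\tau|,\mu)],\quad \E\Big[\psi_F\Big(\int_0^Tf_t\dd t,\mu\Big)\Big]\ \le N
\]
for all stopping times $\tau\in[t_*,T]$. We claim that there is $\Delta>0$ such that, for every $\zeta>0$,
\begin{equation}\label{key}
\E[W_{s_0}\wedge1]\le\zeta+C_\zeta\,\E[W_{s_1}\wedge1]^{1/2},\qquad t_*\le s_0\le s_1\le(s_0+\Delta)\wedge T,
\end{equation}
where $\Delta$ and $C_\zeta$ depend on the solutions only through $\mu$ and $N$.

All three assertions follow by applying \eqref{key} finitely many times, backward from $T$. In (i) and (ii) we then let $t_*\downarrow0$, and in (iii) we take $t_*=0$. For (i) and (iii) with $n=1$ we also exchange $Y$ and $Y'$. Note that $Y=Y'$ forces $Z=Z'$.

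\emph{Step 1: the scales.} Put $\gamma:=\mu^2/(128K^2)$ and choose $A\ge32K$ with $\gamma A^2\ge64+16KT$. Let
\[
\Delta:=\min\big\{\mu/(8K),\ \gamma aA^{-2/\eta}\big\}.
\]
Take $x_1<\dots<x_m$ as in (T), with $x_1$ large. Write $F_k,H_k,\Gamma_k$ for the values at $x_k$, and define $z_k$ and $\tau_k$ by
\[
z_k/L(z_k)=Ax_kH_k/F_k,\qquad \tau_k:=\gamma\Gamma_k/L(z_k)^2.
\]
Then
\begin{equation}\label{scales}
z_k\ge32Kx_kL(z_k),\qquad \tau_kz_k^2=\gamma A^2x_k^2H_k\ge(64+16KT)x_k^2H_k.
\end{equation}
By \eqref{doub}, $L(z_k)\le A^{1/\eta}\Lambda(x_k)$, so $\sum_k\tau_k\ge\Delta$. Set $t_0:=s_0$ and $t_k:=(t_{k-1}+\tau_k)\wedge s_1$, so that $t_m=s_1$. With $\inf\emptyset=\infty$, let
\[
\sigma_k:=\inf\Big\{t\in[t_{k-1},t_k]:\ |Y_t|\vee|Y'_t|\ge x_k\ \text{ or }\int_{t_{k-1}}^t(|Z_s|^2+|Z'_s|^2)\dd s\ge\tau_kz_k^2\Big\},
\]
and $\sigma:=s_1\wedge\min_k\sigma_k$. We partition $\Omega_0:=\{|Y_{s_0}|\vee|Y'_{s_0}|<x_1\}$ into the events $A_1,\dots,A_m$ and $A_0$. On $A_k$ with $k\ge1$, $k$ is the first index with $\sigma_k<\infty$. On $A_0$ there is no such index. Then $W_\sigma\le2x_k$ on $A_k$, and $W_\sigma=W_{s_1}\le2x_m$ on $A_0$.

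\emph{Step 2: the probability of $A_k$.} We show that
\begin{equation}\label{PA}
\PP(A_k)\le C_N\,x_k^{-1}e^{-\mu F_k},\qquad C_N:=3N+2,\quad 1\le k\le m.
\end{equation}
We drop the index from $x_k,z_k,\tau_k$. By Markov's inequality at hitting times, outside an event of probability $3N/\psi_F(x,\mu)$ we have $|Y|\vee|Y'|<x$ on $[t_*,T]$ and $\int_0^Tf_t\dd t<x$. On the remaining part of $A_k$ one of the solutions, say the first, satisfies
\[
P:=\int_{t_{k-1}}^{\sigma_k}|Z_s|^2\dd s\ge\tau z^2/2.
\]
Let $\mathcal N_t:=-2\int_{t_{k-1}}^tY_s\cdot Z_s\dd B_s$. Since $L(r)/r$ is nonincreasing, $|Z|L(|Z|)\le(z^2+|Z|^2)L(z)/z$. It\^o's formula for $|Y|^2$, (UN1) and \eqref{scales} give
\[
P\le3x^2+2KTx^2\ln(e+x)+\frac{\tau z^2+P}{16}+\mathcal N_{\sigma_k}\le\frac P2+\mathcal N_{\sigma_k}.
\]
As $\langle\mathcal N\rangle_{\sigma_k}\le4x^2P$, it follows that
\[
\mathcal N_{\sigma_k}\ge\frac{\tau z^2}8+\frac{\langle\mathcal N\rangle_{\sigma_k}}{16x^2}.
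\]
So the stochastic exponential of $\mathcal N/(8x^2)$ reaches the level $\exp(\tau z^2/(64x^2))\ge e^{H_k}$. This has probability at most $e^{-H_k}\le x^{-1}e^{-\mu F_k}$. The same holds for the second solution, and \eqref{PA} follows.

\emph{Step 3: linearization.} For $t\in(t_{k-1},t_k]$ put
\[
b_t:=KL(x_k\vee|Z_t|\vee|Z'_t|),\qquad \rho_t:=M(x_k)+\tfrac12b_t^2\one_{n\ge2},\qquad \delta_t:=\delta(x_k).
\]
There is an $\R^d$-valued process $v$ with $|v|\le|V|$ such that
\begin{equation}\label{lin}
\mathrm dW_t\ge-(\rho_tW_t+b_t|v_t|+\delta_t)\dd t+v_t\cdot\mathrm dB_t.
\end{equation}
For $n=1$ this follows from Tanaka's formula and (UN2), with $v=\one_{U>0}V$. For $n\ge2$ take $v=V^\top\hat U$. By \cite[Lemma 2.2]{BDHPS},
\[
\mathrm d|U|\ge\hat U\cdot\mathrm dU+\one_{U\ne0}\frac{|V|^2-|v|^2}{2|U|}\dd t.
\]
Then \eqref{lin} follows from (UN2) and the inequality
\[
b|V|\le b|v|+b\sqrt{|V|^2-|v|^2}\le b|v|+\frac{b^2|U|}2+\frac{|V|^2-|v|^2}{2|U|}.
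\]

On the $k$th step, $b_t^2\le K^2L(z_k)^2\big(1+(|Z_t|^2+|Z'_t|^2)/z_k^2\big)$. Hence
\begin{equation}\label{S}
\int_{s_0}^{\sigma\wedge t_k}b_t^2\dd t\le2K^2\gamma\sum_{j\le k}\Gamma_j\le\frac{\mu^2\Gamma_k}{32}=:S_k.
\end{equation}
Let $\Q$ be the probability under which $B$ has drift $b_t\hat v_t\one_{s_0<t\le\sigma}$. It agrees with $\PP$ on $\F_{s_0}$. Put $D_t:=\exp\int_{s_0}^t\rho_s\dd s$. By \eqref{S} and the choice of $\mu$ and $\Delta$,
\[
D_t\le\min\big\{e^{\mu F_k/4},\,e^{c_0M(x_k)}\big\}\qquad\text{for }t\le\sigma\wedge t_k.
\]
Since $\int_{s_0}^\sigma|v_t|^2\dd t$ is bounded, \eqref{lin} yields
\begin{equation}\label{sum}
\E[W_{s_0}\one_{\Omega_0}]\le\sum_{k=1}^m2x_ke^{\mu F_k/4}\Q(A_k)+2x_me^{\mu F_m/4}\E_\Q[W_{s_1}\wedge1]+\Delta\sup_{r\ge x_1}\delta(r)e^{c_0M(r)}.
\end{equation}

\emph{Step 4: summation.} By \eqref{S}, the density of $\Q$ on $\F_{t_k}$ has $L^q$ norm at most $e^{qS_k/2}$ for every $q>1$. We apply H\"older's inequality to $A_k\in\F_{t_k}$ with $q:=8H_k/(\mu F_k)$. Using \eqref{PA} and $\mu F_k+\ln x_k\le H_k$, we obtain
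\[
\Q(A_k)\le C_Nx_k^{-1}\exp\Big(-\mu F_k+\frac{H_k}q+\frac{qS_k}2\Big)=C_Nx_k^{-1}e^{-3\mu F_k/4}.
\]
The sum in \eqref{sum} is thus at most $2C_N\sum_ke^{-\mu F_k/2}$. Since $F_k\ge F(x_1)\vee2^{k-2}$, this tends to $0$ as $x_1\to\infty$. So do the last term of \eqref{sum} and $\PP(\Omega_0^c)\le2N/\psi_F(x_1,\mu)$. Fix $x_1,\dots,x_m$ so that these three bounds add up to at most $\zeta$. The Cauchy--Schwarz inequality, applied to the middle term of \eqref{sum}, gives \eqref{key}.
\end{proof}

\subsection{Non-uniqueness}

We construct two solutions forward in time, on a sequence of intervals. Such a scheme was used by Delbaen, Hu and Bao \cite{DHB} for super-quadratic generators, where the drift overwhelms the noise. That mechanism is not available here. Instead, the two signs of $g$ keep $Y$ small while $Z$ is large, and the steep slope of $g$ at $Z$ drives the two solutions together.

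\begin{pro}\label{p:non}
Let $F$ be a weight and let $g:\R^d\to\R$ be continuous with $g(0)=0$. Suppose that for all large $k$ there are positive numbers $L_k\ge e^k$, $z_k$ and $x_k$, with $x_{k+1}\ge2x_k$, such that the following hold with $\ell_k:=\ln L_k$ and $\theta_k:=L_k/\ell_k$.
\begin{itemize}
\item[(a)] For each sign $s=\pm1$ there are a unit vector $\nu$ and $r\in(0,z_k]$ such that
\[
g(sr\nu)=srL_k,\qquad g(sr\nu+v\nu)-g(sr\nu)\ge(L_k+\theta_k/2)v\quad\text{for }0\le v\le2\theta_k.
\]
\item[(b)] $6z_k\ell_k^2/L_k\le x_k$.
\item[(c)] $\sum_kH(3x_{k+1})/L_k^2<\infty$.
\end{itemize}
Then for some $\xi$, BSDE$(\xi,g)$ has two solutions with $Y,Y'\in\Y_F^\infty$, $Y_0=0$ and $Y'_0=1$. Moreover, there are deterministic times $t_k$ such that both solutions are bounded on $[0,t_k]$ and, almost surely, $Y_{t_k}=Y'_{t_k}=\xi$ for large $k$.
\end{pro}

\begin{proof}
By (c) and $L_k\ge e^k$, there are $m_k\to\infty$ such that
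\[
\tau_k:=\big(m_kH(3x_{k+1})+10\ell_k^2\big)/L_k^2
\]
is summable. Fix a large $k_0\ge1$ with $x_{k_0}\ge2$ and $\sum_{k\ge k_0}\tau_k\le T\wedge1$. Put $t_{k_0}:=0$, $t_{k+1}:=t_k+\tau_k$, $N_k:=\lceil L_k^2\rceil$ and $\omega_k:=2^{-k}/N_k$.

\emph{Step 1: the construction.} We prescribe $Z$ and $Z'$. The process $Y$ is then given by $Y_0=0$ and $\mathrm dY=-g(Z)\dd t+Z\cdot\mathrm dB$, and $Y'$ is defined likewise with $Y'_0=1$. Let $U:=Y'-Y$. Once $U$ hits zero, we set $Z=Z'=0$ up to time $T$.

Before that, we run consecutive \emph{trials} in each interval $[t_k,t_{k+1}]$. At the starting time $\sigma$ of a trial, choose $s=1$ if $Y_\sigma\le0$ and $s=-1$ otherwise. Take $(\nu,r)$ from (a), and set
\[
\beta_t:=\nu\cdot(B_t-B_\sigma)-L_k(t-\sigma),\qquad v_t:=\theta_k\omega_ke^{-\theta_k\beta_t},\qquad Z_t:=sr\nu,\qquad Z'_t:=Z_t+v_t\nu.
\]
The trial ends when $U$ hits $0$, or when $\beta$ hits $1/\theta_k$ (a \emph{success}), or at time $t_{k+1}$. A success starts a new trial, except that after $N_k$ successes we set $Z=Z'=0$ until $t_{k+1}$.

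\emph{Step 2: pathwise bounds.} During a trial, as long as $v_t\le2\theta_k$, (a) gives
\[
\mathrm dU_t\le v_t\big(\mathrm d\beta_t-\tfrac12\theta_k\dd t\big)=-\mathrm d\big(\omega_ke^{-\theta_k\beta_t}\big).
\]
Hence
\begin{equation}\label{trial}
U_t+v_t/\theta_k\le U_\sigma+\omega_k.
\end{equation}
If $U_\sigma+\omega_k\le2$, then $v$ cannot exceed $2\theta_k$ before $U$ vanishes. In that case \eqref{trial} holds during the whole trial, and the trial raises $U$ by at most $\omega_k$. Since $\sum_kN_k\omega_k\le1$, induction over the trials shows that always $0\le U\le2$ and $v_t\le2\theta_k$.

As $2/\omega_k\le4L_k^3\le L_k^5$, we deduce that during every trial
\begin{equation}\label{beta}
-5\ell_k/\theta_k\le\beta_t\le1/\theta_k.
\end{equation}
By (a), $Y_t-Y_\sigma=sr\beta_t$. A success therefore moves $Y$ towards, and possibly across, zero by at most $z_k/\theta_k$. So $|Y_\sigma|\le|Y_{t_k}|\vee(z_k/\theta_k)$ at the start of every trial. By \eqref{beta} and (b),
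\[
|Y_t|\le|Y_{t_k}|+6z_k\ell_k/\theta_k\le|Y_{t_k}|+x_k,\qquad t\in[t_k,t_{k+1}].
\]
Summing over the intervals, we obtain
\begin{equation}\label{bd}
|Y_t|\vee|Y'_t|\le2x_k+2\le3x_k,\qquad t\le t_{k+1}.
\end{equation}

\emph{Step 3: the two solutions meet.} For $t\in[t_k,t_{k+1}]$ let $\bar\beta_t:=\int_{t_k}^t\nu_u\cdot\mathrm dB_u-L_k(t-t_k)$. Here $\nu_u$ is the vector of the current trial, or a fixed unit vector if no trial is running. This is a Brownian motion with drift $-L_k$. Suppose that $U_{t_{k+1}}>0$. Then either $N_k$ successes have occurred, so that $\bar\beta$ has reached $N_k/\theta_k$, or by \eqref{beta},
\[
\bar\beta_{t_{k+1}}\ge-5\ell_k^2/L_k\ge-L_k\tau_k/2.
\]
Consequently,
\[
\PP(U_{t_{k+1}}>0)\le e^{-2L_kN_k/\theta_k}+e^{-L_k^2\tau_k/8}\le2e^{-L_k^2\tau_k/8}\le2e^{-m_kH(3x_{k+1})/8}.
\]
So $U$ vanishes almost surely after finitely many intervals. The paths of $Z$ and $Z'$ are then bounded, and both pairs solve BSDE$(\xi,g)$ with $\xi:=Y_T=Y'_T$. Finally, \eqref{bd} gives for every $\mu\ge1$,
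\[
\E\Big[\psi_F\big(\sup_t|Y_t|\vee|Y'_t|,\mu\big)\Big]\le\psi_F(3x_{k_0},\mu)+2\sum_{k\ge k_0}e^{(\mu-m_k/8)H(3x_{k+1})}.
\]
The series converges because $m_k\to\infty$ and $e^{-H(3x_{k+1})}\le1/x_{k+1}$.
\end{proof}

\section{The case of a divergent integral}

\begin{thm}\label{t:div}
Let $I(L)=\infty$ and let $g$ satisfy (UN1) and (UN2) with $F=\Theta$. Then the uniqueness, comparison and stability assertions of Proposition \ref{p:un} hold with $F=\Theta$. If the hypotheses of Proposition \ref{p:ex} also hold, then BSDE$(\xi,g)$ has exactly one solution with $Y\in\Y_\Theta$.
\end{thm}

We use a change of variable here and in the next section. If $L$ is unbounded, then $\eps>0$ on $[r_0,\infty)$, and we may take $s=\ln L(r)$ as a coordinate. Put $p(s):=\eps(r)$ and $w(s):=\ln r$. Then $p$ is nonincreasing and
\begin{equation}\label{cv}
w'=1/p,\qquad I(L)=\int^\infty e^{-4sp(s)}\dd s.
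\end{equation}

\begin{proof}[Proof of Theorem \ref{t:div}]
It suffices to verify (T) for $F=\Theta$. Write $l:=\ln(e+x)$. Then $\Theta=L_-(L_-+\sqrt l)$, and $H$ lies between $\frac34(L_-+\sqrt l)^2$ and $(L_-+\sqrt l)^2$. Therefore
\begin{equation}\label{Gam}
L_-^2\le\Gamma\le\tfrac43L_-^2,\qquad H/\Theta\le1+\sqrt l/L_-.
\end{equation}
If $L$ is bounded, (T) holds with $m=1$.

Let $L$ be unbounded, let $x=rL(r)$ be large and let $\eps=\eps(r)$. We first check that $(H/\Theta)^\eps$ is bounded. If $L_-\ge\sqrt l$, then $H/\Theta\le2$. If $L_-=L(r)<\sqrt l$, the monotonicity of $\eps$ gives
\[
\eps\le\frac{\ln L(r)}{\ln(r/r_0)}\le C\,\frac{\ln l}{l},
\]
while $H/\Theta\le1+\sqrt l$. This proves the bound. Now \eqref{pm} with $A=H/\Theta$, together with \eqref{Gam}, shows that
\[
\frac{\Gamma(x)}{\Lambda(x)^2}\ge c\,\phi\big(\ln L_-(x)\big),\qquad \phi(s):=\exp\Big(-\frac{4sp(s)}{1-p(s)}\Big).
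\]

On the set $\{sp(s)>\ln s\}$ the integrand in \eqref{cv} is at most $s^{-4}$. On its complement $sp(s)^2$ is bounded, so that $\phi(s)\ge ce^{-4sp(s)}$. Hence $\int^\infty\phi(s)\dd s=\infty$, and $\int_j^{j+1}\sum_{k\ge1}\phi(s+k)\dd s=\infty$ for each large $j$. We can thus find $s\ge j$ and $m$ with $\sum_{k=1}^m\phi(s+k)\ge1$. Choose $x_k$ with $\ln L_-(x_k)=s+k$. By \eqref{Gam}, $\Gamma(x_{k+1})\ge\frac34e^2\Gamma(x_k)$, and (T) follows.
\end{proof}

For $L(r)=(\ln r)^\lambda$ with $\lambda>0$ we have $\eps(r)=\lambda/\ln r$ and $L^{-4\eps}\to1$. So $I(L)=\infty$ for every $\lambda\ge0$.

\begin{cor}\label{c:log}
Let $\lambda\ge0$, and let $(\xi,g)$ satisfy the hypotheses for existence in \cite[Theorem 7.1]{FHT}. If (UN2) holds with $L(r)=(\ln r)^\lambda$ and $F=\Theta$, then the solution is unique in the class in which that theorem constructs it, and even in $\Y_\Theta$.
\end{cor}

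\begin{proof}
The growth and integrability hypotheses of that theorem imply (UN1). Its class consists of solutions for which $|Y_t|\exp\big(\mu(t)(\ln(1+|Y_t|))^{(\lambda+1/2)\vee2\lambda}\big)$ is of class (D), with $\mu$ increasing and positive on $(0,T]$. These belong to $\Y_\Theta$.
\end{proof}

For $\lambda>1/2$, the uniqueness statement of \cite{FHT} needs convexity and an exponent more than $2\cdot3^{2\lambda-1}$ times the threshold used there for existence. Corollary \ref{c:log} needs neither.

\begin{ex}
Let $\lambda>0$ and $d\ge2$. The generators
\begin{align*}
g_1&:=|B_t|-y^3+y\big(\ln(e+|y|)\big)^{(\lambda+1/2)\wedge1}+(|z_1|-|z_2|)\big(\ln(e+|z|)\big)^\lambda,\\
g_2&:=|B_t|-y^3+\sqrt{|z|}+z_1\big(\ln(e+|z|)\big)^\lambda
\end{align*}
are neither convex, concave nor uniformly continuous in $z$. Corollary \ref{c:log} applies to both. In (UN2), take $\delta=0$ for $g_1$, and take $M=0$ and $\delta=1/L$ for $g_2$.
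\end{ex}

\section{The case of a convergent integral}

\begin{thm}\label{t:conv}
Let $I(L)<\infty$, $d\ge1$ and $g(z):=z_1L(|z|)$. Then the conclusion of Proposition \ref{p:non} holds with $F=\Theta$. In particular, for some $\xi$, BSDE$(\xi,g)$ has two distinct solutions in $\Y_\Theta^\infty$.
\end{thm}

\begin{proof}
We use the notation \eqref{cv}. Since $p$ is nonincreasing,
\[
se^{-8sp(s)}\le\int_s^{2s}e^{-4up(u)}\dd u\longrightarrow0.
\]
Hence
\begin{equation}\label{sp}
sp(s)\to\infty\qquad\text{as }s\to\infty.
\end{equation}
In particular $w(s)\le Cs^2$.

For large $k$ define $x_k$ by $L_-(x_k)=e^k$, that is, $\ln x_k=w(k)+k$. Then $x_{k+1}\ge e^2x_k$ and $\ln x_k\le Ck^2$. Therefore
\begin{equation}\label{Hk}
H(3x_{k+1})\le H(x_{k+2})\le Ce^{2k}.
\end{equation}
Put
\[
p_k:=p(k+\ln k),\qquad d_k:=\min\{\ln k,\ (2k-3\ln k)p_k\},\qquad L_k:=e^{k+d_k},
\]
and define $z_k$ by $L(z_k)=L_k$. We verify (a)--(c) for large $k$.

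(a) Let $\nu$ be the first coordinate vector and $r=z_k$. Then $g(\pm r\nu)=\pm rL_k$. The derivative of $u\mapsto g(u\nu)$ is $L(|u|)(1+\eps(|u|))$. Suppose that $\big||u|-z_k\big|\le2\theta_k$. Since $\theta_k/z_k=O(z_k^{-\eta})=o(1/\ell_k)$, \eqref{doub} gives $L(|u|)=L_k(1+o(1/\ell_k))$. By \eqref{sp}, $\eps(|u|)\ge2/\ell_k$. So the derivative is at least $L_k+\theta_k$, which proves (a).

(b) Since $d_k\le\ln k$, we have $w'\le1/p_k$ on $[k,k+d_k]$. Thus
\[
\ln z_k=w(k+d_k)\le w(k)+d_k/p_k\le\ln x_k+k-3\ln k.
\]
So $z_k\le x_kL_k/k^3$. As $6\ell_k^2\le k^3$, (b) holds.

(c) By \eqref{Hk} it suffices to show that $\sum_ke^{-2d_k}<\infty$. The terms with $d_k=\ln k$ equal $k^{-2}$. For the other terms $p_k\le(\ln k)/k$, so $p_k\ln k$ is bounded and
\[
e^{-2d_k}\le Ce^{-4(k+\ln k+1)p_k}\le C\int_{k+\ln k}^{k+\ln k+1}e^{-4sp(s)}\dd s.
\]
These intervals are disjoint, so the sum is finite by \eqref{cv}.
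\end{proof}

\begin{ex}\label{e:crit}
Let $L(r)=\exp\big(b\sqrt{\ln r\,\ln\ln r}\big)$ with $b>0$, and put $u=\ln r$. Then
\[
\eps=\frac{b(1+\ln u)}{2\sqrt{u\ln u}},\qquad L^{-4\eps}=(eu)^{-2b^2}.
\]
So $I(L)$ converges or diverges together with $\int^\infty u^{-1/2-2b^2}\sqrt{\ln u}\dd u$. Theorem \ref{t:div} applies when $b\le1/2$, and Theorem \ref{t:conv} applies when $b>1/2$. In the same way, $L(r)=\exp((\ln r)^b)$ with $0<b<1$ has $I(L)=\infty$ exactly when $b\le1/2$.
\end{ex}

\section{The case of homogeneous generators}

Let $1<\alpha<2$ and $L(r)=r^{\alpha-1}$. Then $I(L)<\infty$, so uniqueness requires either more structure or more integrability. We determine how much of each is needed. Put $F_\rho(x):=1+x^\rho$ and
\[
\rho_0:=\frac{2(\alpha-1)}\alpha<\rho_1:=\frac{2(\alpha-1)}{2-\alpha}.
\]
The natural weight $\Theta$ is comparable with $F_{\rho_0}$.

\begin{thm}\label{t:hom}
Let $g:\R^d\to\R$ be $C^2$ away from the origin, with $g(tz)=t^\alpha g(z)$ for $t\ge0$.
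\begin{itemize}
\item[(i)] If $g\ge0$ or $g\le0$, then for every $\xi$, BSDE$(\xi,g)$ has at most one solution in $\Y^\infty_{F_{\rho_0}}$.
\item[(ii)] If $g$ takes both signs, then for each $\rho\in(0,\rho_1)$ there is $\xi$ such that BSDE$(\xi,g)$ has two distinct solutions in $\Y^\infty_{F_\rho}$.
\item[(iii)] In both cases there is at most one solution in $\Y_{F_{\rho_1}}$. This remains true for every system satisfying (UN1) and (UN2) with $F=F_{\rho_1}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Replacing $(Y,Z)$ by $(-Y,-Z)$ and $g(z)$ by $-g(-z)$ if necessary, we may assume that $g\ge0$. We use the uniqueness theorem of Fan and Hu \cite{FH}, which is recalled in \cite[Section 1]{JF}. For a continuous generator with $|g(z)|\le C|z|^\alpha$, it gives uniqueness in $\Y^\infty_{F_{\rho_0}}$ provided that
\begin{equation}\label{ec}
g\big(\theta z+(1-\theta)z'\big)\le\theta g(z)+(1-\theta)C|z'|^\alpha,\qquad \theta\in(0,1),\quad z,z'\in\R^d.
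\end{equation}
For $|z|=1$ and a small fixed $t>0$, Taylor's formula gives
\[
0\le g\big(z-t\nabla g(z)\big)\le g(z)-\tfrac t2|\nabla g(z)|^2.
\]
So $|\nabla g^{1/\alpha}|\le Cg^{1/\alpha-1/2}\le C$ at the points of the sphere where $g>0$. By homogeneity, $|\nabla g^{1/\alpha}|\le C$ on all of $\{g>0\}$. Hence the continuous function $g^{1/\alpha}$ is Lipschitz, and
\[
g^{1/\alpha}\big(\theta z+(1-\theta)z'\big)\le\theta g^{1/\alpha}(z)+(1-\theta)C|z'|.
\]
The convexity of $u\mapsto u^\alpha$ now gives \eqref{ec}.

(ii) Choose unit vectors $\nu_\pm$ with $g(\pm\nu_\pm)=\pm c_\pm$, where $c_\pm>0$. Fix $\kappa$ with $2/\rho_1<\kappa<2/\rho$, and $b\ge e\vee2^{1/\kappa}$. Put
\[
L_k:=b^k,\qquad x_k:=L_k^\kappa,\qquad r_k^\pm:=(L_k/c_\pm)^{1/(\alpha-1)},\qquad z_k:=r_k^+\vee r_k^-.
\]
Then $g(\pm r_k^\pm\nu_\pm)=\pm r_k^\pm L_k$. We have $\theta_k=o(r_k^\pm)$. For $0\le v\le2\theta_k$, the derivative of $v\mapsto g(\pm r_k^\pm\nu_\pm+v\nu_\pm)$ is therefore
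\[
\alpha c_\pm(r_k^\pm\pm v)^{\alpha-1}=(\alpha+o(1))L_k.
\]
This proves (a) in Proposition \ref{p:non}. Since $z_k/L_k=CL_k^{2/\rho_1}$ and $\kappa>2/\rho_1$, (b) holds. Since $H(3x_{k+1})\le CL_k^{\kappa\rho}$ and $\kappa\rho<2$, (c) holds.

(iii) For $F=F_{\rho_1}$, both $\Gamma(x)$ and $\Lambda(x)^2$ are equivalent to $x^{\rho_1}$ as $x\to\infty$. So (T) holds with $m=1$, and Proposition \ref{p:un} applies.
\end{proof}

\begin{ex}
For $d=1$, the generator $|z|^\alpha$ has uniqueness in the natural class, and $z|z|^{\alpha-1}$ does not. If $\alpha>3/2$, then $\rho_1>2$. The two solutions of the second equation can then be chosen with $\E[\exp(\mu\sup_t|Y_t|^2)]<\infty$ for every $\mu$.
\end{ex}

\section{Conclusion}

Theorems \ref{t:div} and \ref{t:conv} combine into the following characterization.

\begin{thm}\label{t:main}
Let $L$ be a gauge and put $g_L(z):=zL(|z|)$ for $z\in\R$. The following are equivalent.
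\begin{itemize}
\item[(i)] $I(L)=\infty$.
\item[(ii)] For all $n,d\ge1$, every $\xi$ and every $g$ satisfying (UN1) and (UN2) with $F=\Theta$, BSDE$(\xi,g)$ has at most one solution in $\Y_\Theta$.
\item[(iii)] For $n=d=1$ and every $\xi$, BSDE$(\xi,g_L)$ has at most one solution in $\Y_\Theta^\infty$.
\item[(iv)] For $n=d=1$, the sequence $Y^j_0$ converges whenever $Y^j$ is a bounded solution of BSDE$(\xi^j,g_L)$, the $\xi^j$ converge almost surely, and $\psi_\Theta(\sup_j|\xi^j|,\mu)$ is integrable for every $\mu$.
\end{itemize}
When these hold, the comparison theorem is valid in $\Y_\Theta$ for scalar equations.
\end{thm}

\begin{proof}
Theorem \ref{t:div} shows that (i) implies (ii) and the last assertion. The generator $g_L$ satisfies (EX), (UN1) and (UN2), so (ii) implies (iii). By Theorem \ref{t:conv}, (iii) implies (i).

Assume (i) and consider a sequence as in (iv). By uniqueness, $Y^j$ is the solution given by Proposition \ref{p:ex}. That proposition bounds the $Y^j$ uniformly, and it also provides a solution for the limit of the $\xi^j$. Proposition \ref{p:un}(iii) then gives (iv).

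If (i) fails, stop the two solutions of Theorem \ref{t:conv} at the times $t_k$ and interlace the two sequences. Since $g_L(0)=0$, we get bounded solutions whose terminal values satisfy the conditions in (iv). Their initial values alternate between $0$ and $1$, so (iv) fails.
\end{proof}

Three limits of these results should be noted. Existence is proved for scalar equations only. We have not sought the best constant $\mu_0$ in Proposition \ref{p:ex}, on which Theorem \ref{t:main} does not depend. Finally, (UN2) does not cover every Osgood modulus in $y$ or every random convex generator, so the comparison theorems of \cite{FHT} are still needed in those cases.

\end{document}
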